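\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\p}{\partial}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bom}{\boldsymbol{\omega}}

\begin{document}

\title{The Gauss map and gyroscopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Levi proved that a spinning disk kept tangent to a surface feels a Lorentz force, with the axial angular momentum as the charge and the Gaussian curvature as the field. We give a short proof of their theorem that uses only the chain rule and the definition of curvature as the Jacobian of the Gauss map. When the disk is described by its Euler angles in space, the gyroscopic term in Lagrange's equations is the area element of the unit sphere, evaluated on the normal to the surface. Parallel transport, the Gauss--Bonnet theorem, the structure equations and the curvature tensor are not needed.
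\end{abstract}

\maketitle

\section{Introduction}

Consider a rigid disk whose center slides without friction on a surface in $\mathbb R^3$. Its axle is held normal to the surface, and it is free to spin about this axle. On a sphere this system is Lagrange's top. For an arbitrary surface, Cox and Levi \cite{CL18} showed that the whole effect of the spin on the center is a sideways force
\begin{equation}\label{eq:force}
	F=LvK,
\end{equation}
with $v$ the speed, $L$ the angular momentum about the axle, and $K$ the Gaussian curvature.

\vskip 0.1in
\noindent{\bf Our main observation} is that the general surface takes no more calculation than the top. The angular velocity of a rigid body depends only on how the body turns in space, so Euler's formula for the spin of a top applies to the disk unchanged. The surface enters this formula only through the direction $\bn$ of the axle, that is, through the Gauss map. One differentiation shows that the gyroscopic term is $L$ times an area on the sphere of directions. The Gauss map multiplies areas by $K$, and \eqref{eq:force} follows.
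\vskip 0.1in

The earlier proofs known to us reach $K$ through the intrinsic geometry of the surface. The first proof in \cite{CL18} measures the rotation of the disk against orthogonal coordinate lines. It then needs one lemma to express parallel transport through the geodesic curvatures of these lines, and another to identify the curl of that expression; each uses the Gauss--Bonnet theorem. The second proof in \cite{CL18}, written for a small disk, varies the action on the unit tangent bundle and uses the Riemann tensor. Yang and Khesin \cite[Example 2.4]{YK20} combine the formulas of the same two lemmas with symplectic reduction. N\'emeth and Adhikari \cite[Section II]{NA24} treat the small disk by moving frames and Poisson brackets, quoting the structure equation $d\Gamma=-K\,dA$ for the Levi-Civita connection form. (A plate tangent to a surface appears earlier in \cite{T97}, as a model of a spinning particle.)

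Each of these proofs thus relies on a form of the Theorema Egregium. We keep the elimination of a cyclic angle from the first proof in \cite{CL18}, but measure that angle from the horizontal diameter of the disk. This removes both lemmas, and no theorem of surface theory is quoted in their place.

The ingredients are classical. Euler's formula is in every treatment of the top, e.g.\ \cite[\S35]{LL76}. The geometric fact behind the argument is that the connection of a surface is pulled back from the sphere by the Gauss map; see \cite{K56}. Its differential form is known in physics as the Mermin--Ho relation \cite{MH76}, whose use in surface geometry is explained in \cite{K02}. The cancellation in \eqref{eq:top} below is this relation written in Euler angles. Our contribution is only the resulting proof of the Cox--Levi theorem.

Section~\ref{sec:results} states the theorem and Section~\ref{sec:proof} contains its entire proof. Section~\ref{sec:physical} interprets the calculation in terms of torque, and Section~\ref{sec:free} deduces the coordinate-free form.

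\section{Results}\label{sec:results}

\subsection{Classical formulation}
Let $\br(x)$, $x=(x_1,x_2)$, be a positively oriented local parametrization of a smooth oriented surface in $\mathbb R^3$, with unit normal $\bn(x)$. Writing $\p_i=\p/\p x_i$ and $a_{ij}=\p_i\br\cdot\p_j\br$, we have
\begin{equation}\label{eq:area}
	\p_1\br\times\p_2\br=\sqrt g\;\bn,\qquad g=a_{11}a_{22}-a_{12}^2 .
\end{equation}
The differential $d\bn$ maps each tangent plane to itself. By definition the Gaussian curvature $K$ is its determinant, the product of the principal curvatures. Equivalently,
\begin{equation}\label{eq:K}
	d\bn(X)\times d\bn(Y)=K\,X\times Y
\end{equation}
for all tangent vectors $X,Y$.

A configuration of the disk consists of its center $\br(x)$ and a unit tangent vector $\bu$ along a marked radius. If $\bom$ is the angular velocity of the disk, then $\dot\bn=\bom\times\bn$. The axial component of $\bom$ is $\omega_a=\bom\cdot\bn$, and the component in the plane of the disk has length $\omega_d=|\bom\times\bn|=|\dot\bn|$. A disk of mass $m$, with moments of inertia $I_a$ about the axle and $I_d$ about a diameter, therefore has kinetic energy
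\begin{equation}\label{eq:E}
	E=T+\frac12I_a\omega_a^2,\qquad T=T(x,\dot x)=\frac12m|\dot\br|^2+\frac12I_d|\dot\bn|^2 .
\end{equation}
Here $T$ is the energy in the absence of spin. The motions of the disk are the solutions of the Euler--Lagrange equations for $E$.

\begin{theorem}[Cox and Levi]\label{thm:main}
Along every motion of the disk, $L=I_a\omega_a$ is constant and
\begin{equation}\label{eq:main}
	\frac{d}{dt}T_{\dot x}-T_x=\sqrt g\,LK\,J\dot x,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
\end{theorem}

In orthogonal coordinates $g=a_{11}a_{22}$, and this is Theorem 1 of \cite{CL18}. Our proof does not use orthogonality. Nor does it use the form of the function $T(x,\dot x)$, so a potential energy depending on $x$ may be included.

\subsection{Intrinsic formulation}
The \emph{small, rapidly-spinning disk} of \cite{CL18} is the system \eqref{eq:E} with the term containing $I_d$ omitted. Let $\gamma(t)=\br(x(t))$ be the path of the center. Its covariant acceleration $D_t\dot\gamma$ is the tangential part of $\ddot\gamma$, and $\bn\times\dot\gamma$ is its velocity turned counterclockwise through a right angle. Theorem 2 of \cite{CL18} reads as follows.

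\begin{theorem}[Cox and Levi]\label{thm:free}
For the small, rapidly-spinning disk, $L$ is constant and
\begin{equation}\label{eq:free}
	mD_t\dot\gamma=LK\,\bn\times\dot\gamma .
\end{equation}
\end{theorem}

\section{The equations of motion: Euler angles}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both assertions are local. Near a given point of the surface, choose fixed right-handed axes $\mathbf i,\bj,\bk$ in space so that the ``vertical'' $\bk$ is not parallel to $\bn$. Then
\[
	\bn=(\sin\alpha\cos\beta,\ \sin\alpha\sin\beta,\ \cos\alpha)
\]
for smooth functions $\alpha(x)$, $\beta(x)$. The horizontal unit vector $\be=(-\sin\beta,\cos\beta,0)$ is perpendicular to $\bn$. Let $\psi$ be the angle from $\be$ to $\bu$, counterclockwise about $\bn$, and use $(x_1,x_2,\psi)$ as coordinates on the configuration space.

The angles $\beta,\alpha,\psi$ are the Euler angles of the disk, and turn it about $\bk,\be,\bn$ respectively.\footnote{Explicitly, the rotation taking $(\bj,\bk)$ to $(\bu,\bn)$ is $R_{\bk}(\beta)R_{\bj}(\alpha)R_{\bk}(\psi)$, where subscripts denote axes. The product rule gives $\bom$, since $R_{\bk}(\beta)\bj=\be$ and $R_{\bk}(\beta)R_{\bj}(\alpha)\bk=\bn$.} Thus $\bom=\dot\beta\,\bk+\dot\alpha\,\be+\dot\psi\,\bn$, so $\omega_a=\dot\psi+\dot\beta\cos\alpha$ and
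\[
	E=T(x,\dot x)+\frac12I_a\big(\dot\psi+\dot\beta\cos\alpha\big)^2,
	\qquad \dot\beta=\dot x_1\,\p_1\beta+\dot x_2\,\p_2\beta .
\]
Since $\psi$ does not appear in $E$, its Euler--Lagrange equation says that $E_{\dot\psi}=L$ is constant. The equation for $x_i$ is then
\begin{equation}\label{eq:top}
	\frac{d}{dt}T_{\dot x_i}-T_{x_i}
	=L\Big[\p_i(\dot\beta\cos\alpha)-\frac{d}{dt}(\cos\alpha\;\p_i\beta)\Big]
	=L\sin\alpha\,\big(\dot\alpha\,\p_i\beta-\dot\beta\,\p_i\alpha\big),
\end{equation}
where the second derivatives cancel because $\p_i\dot\beta=\frac{d}{dt}\p_i\beta$.

The coefficient of $L$ is the area element of the unit sphere. Indeed, the formula for $\bn$ gives $\bn_\alpha\times\bn_\beta=(\sin\alpha)\,\bn$. Using in turn the chain rule, \eqref{eq:K} and \eqref{eq:area}, we get
\begin{equation}\label{eq:gauss}
	\sin\alpha\,\big(\dot\alpha\,\p_i\beta-\dot\beta\,\p_i\alpha\big)
	=\bn\cdot(\dot\bn\times\p_i\bn)
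	=K\,\bn\cdot(\dot\br\times\p_i\br)
	=K\sqrt g\,(J\dot x)_i .
\end{equation}
Together, \eqref{eq:top} and \eqref{eq:gauss} are \eqref{eq:main}.
\end{proof}

\begin{rem}
The functions $\alpha$ and $\beta$ need not be coordinates on the surface, and the Gauss map is never inverted. Points with $K=0$ or $K<0$ therefore need no separate treatment. On a sphere one may take $x=(\alpha,\beta)$, and \eqref{eq:top} is then the usual calculation for the symmetric top.
\end{rem}

\section{A physical explanation of the appearance of the Gauss map}\label{sec:physical}

This section is an interpretation and is not used in the proofs. It recasts the heuristic torque argument of \cite[Section 4]{CL18} in terms of virtual work.

Spin adds the vector $L\bn$ to the angular momentum of the disk. Turning this vector takes a torque $L\dot\bn$, so the spinning disk behaves like a non-spinning one subject to the extra torque $-L\dot\bn$. A virtual displacement $\delta\br$ of the center changes the axle by $\delta\bn=d\bn(\delta\br)$, and so tilts the disk by the infinitesimal rotation $\bn\times\delta\bn$. The work of the extra torque is
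\[
	-L\dot\bn\cdot(\bn\times\delta\bn)=L\,\bn\cdot(\dot\bn\times\delta\bn)=LK\,(\bn\times\dot\br)\cdot\delta\br ,
\]
in agreement with \eqref{eq:gauss}. The map $d\bn$ acts twice: on the velocity, where it produces the torque, and on the displacement, where it lets the torque do work. The two results are paired by an area, which is why only the determinant of $d\bn$ survives.

\section{The equations of motion: coordinate-free form}\label{sec:free}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Apply Section~\ref{sec:proof} with $T=\frac12m|\dot\br|^2$. Then $L$ is constant. Since $T_{\dot x_i}=m\dot\br\cdot\p_i\br$ and $T_{x_i}=m\dot\br\cdot\frac{d}{dt}\p_i\br$, equations \eqref{eq:top} and \eqref{eq:gauss} become
\[
	m\ddot\gamma\cdot\p_i\br=LK\,(\bn\times\dot\gamma)\cdot\p_i\br,\qquad i=1,2 .
\]
The vectors $\p_i\br$ span the tangent plane, and \eqref{eq:free} follows.
\end{proof}

\begin{rem}
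The energy of the small disk depends only on the metric, because $\omega_a^2=|D_t\bu|^2$. Local isometries therefore take motions to motions. Applying \eqref{eq:free} to a motion with $L\neq0$ and $\dot\gamma\neq0$ shows that they preserve $K$. The Theorema Egregium, an input to the earlier proofs, is thus a consequence of this one.
\end{rem}

\begin{rem}
The small disk also makes sense on an abstract Riemannian surface, and the variational proof in \cite{CL18} applies there. So does our calculation, once \eqref{eq:K} is replaced by an intrinsic description of $K$. In geodesic polar coordinates centered at a nearby point one has the standard formulas \cite[Chapter 4]{dC76}
\[
	ds^2=dx_1^2+G^2dx_2^2,\qquad K=-\frac{\p_1^2G}{G},\qquad D_t\be_1=(\p_1G)\,\dot x_2\,\be_2,
\]
where $\be_1,\be_2$ are the unit coordinate vectors. Measuring $\psi$ from $\be_1$ gives $\omega_a=\dot\psi+\dot x_2\,\p_1G$. The first equality in \eqref{eq:top} then holds with $(x_2,\p_1G)$ in place of $(\beta,\cos\alpha)$. The bracket equals $-(\p_1^2G)(J\dot x)_i=KG\,(J\dot x)_i$, and since $\sqrt g=G$ we again obtain \eqref{eq:main}.
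\end{rem}

\begin{thebibliography}{9}

\bibitem{CL18}
G.~Cox and M.~Levi, \emph{Gaussian curvature and gyroscopes}, Comm. Pure Appl. Math. \textbf{71} (2018), 938--952; arXiv:1607.03217.

\bibitem{dC76}
M.~P. do Carmo, \emph{Differential Geometry of Curves and Surfaces}, Prentice-Hall, 1976.

\bibitem{K02}
R.~D. Kamien, \emph{The geometry of soft materials: a primer}, Rev. Mod. Phys. \textbf{74} (2002), 953--971; arXiv:cond-mat/0203127.

\bibitem{K56}
S.~Kobayashi, \emph{Induced connections and imbedded Riemannian spaces}, Nagoya Math. J. \textbf{10} (1956), 15--25.

\bibitem{LL76}
L.~D. Landau and E.~M. Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon Press, 1976.

\bibitem{MH76}
N.~D. Mermin and T.-L. Ho, \emph{Circulation and angular momentum in the A phase of superfluid helium-3}, Phys. Rev. Lett. \textbf{36} (1976), 594--597.

\bibitem{NA24}
B.~N\'emeth and R.~Adhikari, \emph{Intrinsic Langevin dynamics of rigid inclusions on curved surfaces}, arXiv:2405.07539 (2024).

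\bibitem{T97}
Z.~Ya. Turakulov, \emph{Classical mechanics of spinning particle in a curved space}, arXiv:dg-ga/9703008 (1997).

\bibitem{YK20}
C.~Yang and B.~Khesin, \emph{Averaging, symplectic reduction, and central extensions}, Nonlinearity \textbf{33} (2020); arXiv:1806.01755.

\end{thebibliography}

\end{document}
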